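# On the Exact Multiple-Descent Curve of Minimum-Norm Interpolants and Concentration of Kernel Features

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the excess risk of minimum-norm kernel interpolants, up to a factor $1+o(1)$, when the sample size is polynomial in the dimension. For inner-product kernels and independent coordinates with bounded moments, the variance is an explicit sum of peaks that does not depend on the law of the coordinates. This gives the lower bound left open by Liang, Rakhlin and Zhai, together with the height of each peak and the depth of each valley. The bias is identified for every square-integrable target.

These results follow from a non-asymptotic risk formula whose only distributional hypothesis is that bounded quadratic forms of the feature map concentrate. No information about eigenfunctions is needed. The formula therefore also covers correlated and log-concave designs, and the Gaussian, Laplace and neural tangent kernels.

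## 1 Introduction

Given i.i.d. data $(x_i,y_i)\in\mathbb R^d\times\mathbb R$, $i\le n$, and a kernel $k$ with Reproducing Kernel Hilbert Space $\mathcal H$, consider
$$\widehat f=\operatorname{argmin}\{\|f\|_{\mathcal H}:\ f(x_i)=y_i\text{ for all }i\}$$
as an estimator of $f_*(x)=\mathbb E[Y|X=x]$. Liang, Rakhlin and Zhai [13] studied the kernels $k(x,x')=h(x^\top x'/d)$, with $h(t)=\sum_i\alpha_it^i$ entire and $\alpha_i\ge0$. For i.i.d. sub-Gaussian coordinates, a target in the range of the kernel operator, and $d^\iota\log d\lesssim n\lesssim d^{\iota+1}$, they bounded the risk by a multiple of
$$\frac{d^\iota}{n}+\frac{n}{d^{\iota+1}}.\tag{1}$$
They asked for a lower bound of this shape, for the heights of the peaks, and for the effect of regularization and of dependence between coordinates.

Much is now known on the sphere and the hypercube, where the kernel can be diagonalized. The bias staircase was established in [7, 16], the shape of the peaks in [9, 17, 22], and the orders of bias and variance on the sphere in [24]. A general risk formula is predicted by statistical physics [3]. It has been proved for whitened features that are independent or strongly concentrated [4, 8]. Misiakiewicz and Saeed [18] proved it under conditions on the eigenfunctions, which they verified on the sphere.

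For other designs the picture is partial. There are upper bounds for polynomial kernels [6], exact asymptotics at $n\asymp d^2$ under Gaussian moment matching [19], and rates for product kernels under sufficiently strong regularization [25]. Rizzi, Wortsman Zurich and Loureiro [20] obtain sharp asymptotics for Gaussian data with power-law covariance, when the kernel and the target are polynomials. To our knowledge, no lower bound matching (1) was known for general product distributions.

This paper finds the exact curve. For $\psi,\zeta>0$ let
$$\Psi(\psi,\zeta)=\frac12\left(\frac{1+\zeta+\psi}{\sqrt{(1+\zeta+\psi)^2-4\psi}}-1\right),$$
which is the peak profile known from the sphere. With $\gamma_m=\sum_{i>m}\alpha_i$, define
$$\mathsf V=\sum_{m=1}^L\Psi\Big(\frac{m!\,n}{d^m},\frac{\gamma_m}{\alpha_m}\Big).\tag{2}$$
Let $T$ be the integral operator of $k$ on $L^2(\mathcal P_X)$, and let $\kappa$ solve $\operatorname{tr}T(T+\kappa)^{-1}=n$. Put $g=\kappa(T+\kappa)^{-1}f_*$. We write $\|\cdot\|$ for the $L^2(\mathcal P_X)$ norm and $\|g\|_n^2=\frac1n\sum_ig(x_i)^2$.

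**Theorem 1.** *Let the coordinates of $x$ be independent and centered, with unit variance and with each moment bounded uniformly in $d$. Suppose that $\alpha_1,\dots,\alpha_L,\gamma_L>0$, that $\mathbb Ek(x,x)^2$ is bounded, and that $\operatorname{Var}(Y|X)=\sigma^2$. Let $d\to\infty$ with $d\lesssim n\lesssim d^L$. Then, for every sequence of targets $f_*\in L^2(\mathcal P_X)$,*
$$\mathbb E\big[\|\widehat f-f_*\|^2\,\big|\,\boldsymbol X\big]=(1+o_P(1))\Big(\|g\|^2+\mathsf V\cdot\big(\sigma^2+\|g\|_n^2\big)\Big).$$
*If $\|f_*\|_{\mathcal H}$ is bounded and $\sigma>0$ is fixed, the right side equals $(1+o_P(1))\,\sigma^2\mathsf V$.*

We have $\Psi\sim\psi/(1+\zeta)^2$ as $\psi\to0$ and $\Psi\sim1/\psi$ as $\psi\to\infty$. Hence $\mathsf V$ has exactly the order (1) on the whole interval $d^\iota\le n\le d^{\iota+1}$, for $1\le\iota<L$. The constants are as follows.

- **Between peaks.** For $d^\iota\ll n\ll d^{\iota+1}$,
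$$\mathsf V\sim\frac{d^\iota}{\iota!\,n}+\frac{(\iota+1)!\,\alpha_{\iota+1}^2}{\gamma_\iota^2}\cdot\frac{n}{d^{\iota+1}}.\tag{3}$$
- **Valleys.** The minimum of (3) over $n$ is $2\sqrt{\iota+1}\,\alpha_{\iota+1}/(\gamma_\iota\sqrt d)$.
- **Peaks.** The $m$-th peak lies at $n\sim(1+\gamma_m/\alpha_m)\,d^m/m!$. Its limiting height is $\frac12\big(\sqrt{1+\alpha_m/\gamma_m}-1\big)$.

Earlier sharp analyses control the *whitened* features, that is, the eigenfunctions of $T$. These are rarely accessible. We show that a weak concentration property of the *unwhitened* feature map is enough. In high dimension, this property follows from Hölder continuity of the kernel.

## 2 A Risk Formula for Concentrated Features

### 2.1 Setup

In this section $\mathcal P_X$ is arbitrary. Write $k(x,x')=\langle\phi(x),\phi(x')\rangle$, where $\phi$ is a measurable map into a separable Hilbert space $\mathcal H$ and $0<\mathbb Ek(x,x)<\infty$. Define $J:\mathcal H\to L^2$ by $J\theta=\langle\theta,\phi(\cdot)\rangle$. Then $T=JJ^*$, and $\Gamma=J^*J=\mathbb E\,\phi\otimes\phi$ has the same nonzero eigenvalues $\mu_1\ge\mu_2\ge\cdots$.

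We allow a ridge $\lambda\ge0$:
$$\widehat f(x)=k(\boldsymbol X,x)^\top(K+\lambda I)^{-1}\boldsymbol Y,\qquad K_{ij}=k(x_i,x_j).$$
The pseudo-inverse is used if necessary. Put
$$\mathcal V=\mathbb E_x\|(K+\lambda I)^{-1}k(\boldsymbol X,x)\|^2,\qquad\mathcal B=\big\|\mathbb E[\widehat f\,|\boldsymbol X]-f_*\big\|^2.$$
If $\sigma_-^2\le\operatorname{Var}(Y|X)\le\sigma_+^2$, the risk given $\boldsymbol X$ lies between $\mathcal B+\sigma_-^2\mathcal V$ and $\mathcal B+\sigma_+^2\mathcal V$.

Assume that $\lambda>0$ or $\operatorname{rank}T>n$. Let $\kappa>0$ be the unique solution of
$$n\kappa=\lambda+\sum_j\frac{\kappa\mu_j}{\mu_j+\kappa},\tag{4}$$
and set
$$s=n\kappa,\qquad q=\frac1n\sum_j\Big(\frac{\mu_j}{\mu_j+\kappa}\Big)^2,\qquad v=\frac q{1-q},\qquad g=\kappa(T+\kappa)^{-1}f_*.\tag{5}$$

### 2.2 Main Technical Result

**Condition $(\mathrm C_\varepsilon)$.** For every operator $0\preceq M\preceq I$ on $\mathcal H$,
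$$\mathbb E\Big[\Big(1+\frac{k(x,x)}s\Big)\mathbf 1\big\{|\langle\phi(x),M\phi(x)\rangle-\operatorname{tr}\Gamma M|>\varepsilon s\big\}\Big]\le\frac\varepsilon n.$$

Concentration of quadratic forms is a familiar hypothesis for Marchenko–Pastur laws and their refinements [1, 14, 15, 23]. Here it is required only at the scale of the operator norm, and without whitening.

**Proposition 1.** *For each $v_0$ there is a constant $C$ with the following property. Suppose that $n\ge3$, $v\le v_0$, and $(\mathrm C_\varepsilon)$ holds with $\varepsilon\ge n^{-1/2}$. Put $\omega=(\varepsilon\log^2n)^{1/4}$. Then for every $f_*\in L^2$ and $\delta\in(0,1]$, with probability at least $1-C\omega/\delta$,*
$$|\mathcal V-v|\le\delta\Big(v+\frac1n\Big),\qquad\big|\mathcal B-\|g\|^2-v\|g\|_n^2\big|\le\delta\|g\|^2.\tag{6}$$

Both errors are relative, so (6) stays informative when the bias and the variance vanish.

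Replacing $\|g\|_n$ by $\|g\|$ gives the usual prediction $\mathcal B\approx\|g\|^2/(1-q)$. This replacement is valid if $v\to0$, by Markov's inequality. It is also valid if $g^2/\|g\|^2$ is uniformly integrable, by the law of large numbers.

In general it is not valid. Every $g\in L^2$ arises from the target $f_*=g+Tg/\kappa$. If $g$ is the indicator of an event of probability $1/n$, then $\|g\|_n^2/\|g\|^2$ is $\mathrm{Binomial}(n,1/n)$, and the bias at a peak does not concentrate.

### 2.3 Proof Outline

We start from population ridge regression with ridge $\kappa$, whose residual is $g$. In $n$ steps we trade the population loss for the samples, one sample at a time. This martingale interpolation is due to Cheng and Montanari [4], who applied it to traces of resolvents. We apply it directly to the residual $r_t$ and to the resolvent $G_t$, viewed as an operator on $L^2$.

Normalize so that $s=1$. Both $G_t$ and $r_t$ are nearly martingales, so $m_t=\operatorname{tr}G_t^2$ and $b_t=\|r_t\|^2$ grow by their quadratic variations:
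$$m_t-m_{t-1}\approx m_{t-1}^2,\qquad b_t-b_{t-1}\approx m_{t-1}\big(b_{t-1}-b_0+g(x_t)^2+\sigma^2\big).$$
Solving these recursions gives (6).

The part of the population loss that has not yet been traded forces $\|G_t\|\le1/(n-t)$. The errors therefore accumulate like a harmonic series, and no lower isometry estimate is needed. The full proof is in Appendix A.

Sections 3 and 4 state the applications, and Sections 5–7 prove them.

## 3 Application to Kernel Ridgeless Regression

From now on $d\to\infty$, and constants do not depend on $d$. We allow correlated coordinates in an ambient dimension $p$, so that $d$ becomes an effective dimension.

**Assumption 1 (Design).** $x=Az\in\mathbb R^p$, where $A$ is invertible and $\|A\|\le C$. The matrix $\Sigma=AA^\top$ has trace $d$, and $p\le d^C$. The $z_j$ are independent and centered, with unit variance and $\mathbb E|z_j|^r\le C_r$ for each $r$.

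**Assumption 2 (Kernel).** $\mathbb Ek(x,x)^2\le C$. For some fixed $\eta\in(0,1]$ and all $x,x'$ in the shell $\mathcal S=\{d/2\le\|x\|^2\le2d\}$,
$$\|\phi(x)-\phi(x')\|_{\mathcal H}\le C\big(\|x-x'\|/\sqrt d\big)^\eta.$$

**Theorem 2 (General kernels).** *Let Assumptions 1 and 2 hold, let $d\lesssim n\le d^C$, and suppose that*
$$\lambda+\sum_{j>2n}\mu_j\gtrsim1.\tag{7}$$
*Then $s\gtrsim1$ and $v\lesssim1$. For large $d$ and every $f_*\in L^2$, with probability at least $1-d^{-\eta/50}$, the matrix $K+\lambda I$ is invertible and (6) holds with $\delta=d^{-\eta/50}$.*

Condition (7) is easy to check at $\lambda=0$. If $k_0$ and $k-k_0$ are positive semidefinite kernels, then monotonicity of eigenvalues and Cauchy–Schwarz give
$$\sum_{j>2n}\mu_j\ge\mathbb Ek_0(x,x)-\big(2n\,\mathbb Ek_0(x,x')^2\big)^{1/2}.\tag{8}$$

For example, put $u=x/\sqrt d$. The Gaussian kernel $e^{-\|u-u'\|^2}$ and the Laplace kernel $e^{-\|u-u'\|}$ satisfy Assumption 2. Both are mixtures $\int e^{-t\|u-u'\|^2}\pi(dt)$ with $\pi([1,2])>0$. Take
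$$k_0=\int_{[1,2]}e^{-t\|u\|^2-t\|u'\|^2}\,\frac{(2t\,u^\top u')^m}{m!}\,\pi(dt)$$
with $m$ so large that $n=o(d^m)$. Since $\mathbb E(u^\top u')^{2m}\lesssim d^{-m}$ (Lemma 2 below), (8) yields (7).

For the rest of this section we work in the following *inner-product setting*:

- Assumption 1 holds.
- $k=h(x^\top x'/d)$ for a fixed entire $h$ with $\alpha_i\ge0$, and $\mathbb Ek(x,x)^2\le C$.
- The ridge $\lambda\ge0$ is fixed, and we redefine $\gamma_m=\lambda+\sum_{i>m}\alpha_i$.
- $d\lesssim n\lesssim d^L$ and $\gamma_L>0$.

### 3.1 Variance

Let $\tau_1,\dots,\tau_p$ be the eigenvalues of $\Sigma$. The *model eigenvalues of level $m$* are the numbers
$$\alpha_m\,m!\,d^{-m}\,\tau_{i_1}\cdots\tau_{i_m},\qquad i_1\le\dots\le i_m.$$
Define $s^\circ,q^\circ,v^\circ$ by (4) and (5), using the model eigenvalues of levels $0,\dots,L$ in place of the $\mu_j$, and $\gamma_L$ in place of $\lambda$. For Gaussian data and polynomial kernels, this spectrum appears in [20].

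**Theorem 3 (Variance).** *In the inner-product setting, the hypotheses of Theorem 2 hold. Moreover:*

*(i) Suppose $p\lesssim d$. If $\iota<\iota'$ are consecutive elements of $\{m:\alpha_m>0\}$ and $d^\iota\lesssim n\lesssim d^{\iota'}$, then with probability tending to one*
$$\mathcal V\asymp\frac{d^\iota}n+\frac n{d^{\iota'}}.$$

*(ii) Suppose $p=d$, $\|A^{-1}\|\le C$ and $\alpha_1,\dots,\alpha_L>0$. Then $v\sim v^\circ$ and $\mathcal V=(1+o_P(1))\,v^\circ$.*

*(iii) If in addition to the hypotheses of (ii) we have $\Sigma=I$, then $v^\circ\sim\mathsf V$.*

Part (i) shows that (1) is sharp when $\alpha_\iota,\alpha_{\iota+1}>0$, and it gives the correct rate when coefficients vanish. Regularization enters (2) only by adding $\lambda$ to each $\gamma_m$.

### 3.2 Bias

By Theorem 2 and Markov's inequality, $\mathcal B\ge(1-o_P(1))\|g\|^2$ and $\mathcal B=O_P(\|g\|^2)$. It remains to evaluate $\|g\|$. Let $\Pi_{>\iota}$ be the projection in $L^2$ onto the orthogonal complement of the polynomials of degree at most $\iota$.

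**Theorem 4 (Bias).** *In the inner-product setting, the following hold for each fixed $\iota\ge0$.*

*(i) $\|g\|^2\lesssim\|f_*\|_{\mathcal H}^2/n$. If $f_*=T\rho_*$, then $\|g\|^2\lesssim\|\rho_*\|^2/n^2$.*

*(ii) $\|g\|\ge\|\Pi_{>\iota}f_*\|-C\sqrt{n/d^{\iota+1}}\,\|f_*\|$.*

*(iii) If the $z_j$ share one fixed law, $\|A^{-1}\|\le C$ and $\alpha_0,\dots,\alpha_\iota>0$, then $\|g\|\le\|\Pi_{>\iota}f_*\|+C\sqrt{d^\iota/n}\,\|f_*\|$.*

For the targets considered in [13], the bias is thus $O_P(n^{-2})$, far below (1).

Part (ii) says that for $n\asymp d^\ell$ nothing beyond degree $\lfloor\ell\rfloor$ is learned, for any covariance allowed by Assumption 1. For general anisotropic data, the known barriers were $\lfloor2\ell\rfloor$ [5] and, in the Gaussian case, $\lfloor4\ell/3\rfloor$ [11]. The value $\lfloor\ell\rfloor$ is the conjectured one [11]. We obtain it for the bias, and do not address the operator-norm approximation of $K$ that is also asked for there.

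*Proof of Theorem 1.* Take $A=I$ and $\lambda=0$. The first claim follows from Theorems 2 and 3(ii)–(iii). The second follows from Theorem 4(i), since $\mathsf V\gtrsim d^{-1/2}\gg1/n$. ∎

## 4 Application to Wide Neural Networks

As in [13], consider kernels of neural tangent type,
$$k(x,x')=\frac{\|x\|\|x'\|}{d}\,h\big(\cos\angle(x,x')\big),\qquad\alpha_i\ge0,\quad h(1)<\infty.\tag{9}$$
Here $h$ is fixed but need not be entire.

**Corollary 1.** *Suppose that $h(1)-h(t)\le C(1-t)^\eta$ on $[-1,1]$ for some $\eta\in(0,1]$. Then Theorems 1, 3 and 4(i) hold for the kernel (9).*

For such $h$, this removes the factor $\log d$ from the corresponding bound in [13], includes the peaks, and gives a matching lower bound.

The tangent kernel [10] of a two-layer ReLU network without biases has $h(t)\propto2t(\pi-\arccos t)+\sqrt{1-t^2}$, which satisfies the hypothesis with $\eta=1/2$. Its nonzero coefficients have degrees $0,1,2,4,6,\dots$. So for $p\lesssim d$ there is no peak at $n\asymp d^3$, and $\mathcal V\asymp d^2/n+n/d^4$ throughout $d^2\le n\le d^4$.

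## 5 Proof of Theorem 2

Call an event *overwhelming* if its complement has probability $O(d^{-D})$ for every $D$, uniformly over the functions, sets and operators involved. We use the design only through two facts.

**(F1)** $\mathbb E|x^\top\theta|^r\lesssim_r\|\theta\|^r$ for all $\theta\in\mathbb R^p$ and $r\ge2$.

**(F2)** For each convex $1$-Lipschitz $F$ there is a number $c_F$ such that $|F(x/\sqrt d)-c_F|\le d^{-2/5}$ is overwhelming.

(F1) follows from the Marcinkiewicz–Zygmund inequality. For (F2), condition on the overwhelming event $\max_j|z_j|\le d^{1/20}$, which preserves independence. Talagrand's inequality [21] states that a convex $1$-Lipschitz function of independent variables in $[-b,b]$ deviates from its median by more than $t$ with probability at most $4e^{-t^2/16b^2}$. Here this gives the bound $4\exp(-cd^{1/10})$.

Put $u=x/\sqrt d$. All moments of $\|u\|$ are bounded, by Minkowski's inequality and the coordinatewise bound $\mathbb E|x[i]|^r\lesssim\Sigma_{ii}^{r/2}$. Since $\mathbb E\|u\|^2=1$, (F2) shows that $\|u\|^2=1+O(d^{-2/5})$ is overwhelming. In particular, so is $x\in\mathcal S$.

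**Lemma 1.** *For $0\preceq M\preceq I$, the event $|\langle\phi(x),M\phi(x)\rangle-\operatorname{tr}\Gamma M|\lesssim d^{-\eta/5}$ is overwhelming.*

*Proof.* Let $\mathcal A\subset\mathcal S/\sqrt d$ satisfy $\mathbb P(u\in\mathcal A)\ge1/3$. Write
$$\operatorname{dist}(u,\mathcal A)^2=\|u\|^2-\sup_{y\in\mathcal A}\big(2u^\top y-\|y\|^2\big).$$
The supremum is convex and $2\sqrt2$-Lipschitz in $u$. By (F2), the left side is within $O(d^{-2/5})$ of a constant on an overwhelming event. It also vanishes with probability at least $1/3$. Hence $\operatorname{dist}(u,\mathcal A)\lesssim d^{-1/5}$ is overwhelming.

By Assumption 2, $\phi$ is bounded on $\mathcal S$, so $F=\langle\phi,M\phi\rangle$ is $\eta$-Hölder in $u$ there. Apply the previous paragraph to the two parts of the shell on which $F$ is at most, and at least, its median. It follows that $F$ is within $O(d^{-\eta/5})$ of its median on an overwhelming event. Since $\mathbb EF^2\le C$, the mean $\operatorname{tr}\Gamma M$ is also within $O(d^{-\eta/5})$ of the median. ∎

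By (4), at most $2n$ eigenvalues exceed $\kappa$. Therefore
$$s(1-q)=\lambda+\sum_j\frac{\kappa^2\mu_j}{(\mu_j+\kappa)^2}\ge\lambda+\frac14\sum_{j>2n}\mu_j,\qquad s\le\lambda+\operatorname{tr}T.\tag{10}$$
With (7) and $\operatorname{tr}T\lesssim1$, this gives $s\gtrsim1$ and $1-q\gtrsim1$.

Lemma 1 and Cauchy–Schwarz now give $(\mathrm C_\varepsilon)$ with $\varepsilon=d^{-\eta/6}\ge n^{-1/2}$. Thus $\omega\lesssim d^{-\eta/24}\sqrt{\log d}$. By Proposition 1, (6) holds with $\delta=d^{-\eta/50}$ outside an event of probability $o(d^{-\eta/50})$.

Finally, let $\lambda=0$, and let $M_t$ project onto the orthogonal complement of $\phi(x_1),\dots,\phi(x_{t-1})$. Then $\operatorname{tr}\Gamma M_t\ge\sum_{j>n}\mu_j\gtrsim1$. By Lemma 1 and a union bound, it is overwhelming that $M_t\phi(x_t)\ne0$ for all $t\le n$. On that event $K$ is invertible. ∎

**Remark (Log-concave designs).** Theorems 2, 3(i) and 4(i) also hold for any centered log-concave $x$ whose covariance satisfies $\|\Sigma\|\le C$ and $\operatorname{tr}\Sigma=d$, with $p\le d^C$. Their proofs use only the moment bounds above and (F2). The moment bounds follow from Borell's lemma. Such a law has Poincaré constant $O(\log p)$ [12], and the resulting exponential concentration gives (F2).

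## 6 Proof of Theorem 3 and Corollary 1

We treat both kernels at once by writing $k(x,x')=aa'\,h(u^\top u')$. Here $(a,u)=(1,x/\sqrt d)$ for the inner-product kernel, and $(a,u)=(\|x\|/\sqrt d,\,x/\|x\|)$ for (9), with $u=0$ at $x=0$.

Let $T_m$ be the operator with kernel $aa'(u^\top u')^m$. Put $T_{\ge m}=\sum_{i\ge m}\alpha_iT_i$ and $N_m=\binom{p+m}m$. Any linear combination of $T_0,\dots,T_m$ has rank at most $N_m$. We will use the Eckart–Young inequality: $\sum_{j>N}\mu_j^2\le\|T-R\|_{\rm HS}^2$ whenever $\operatorname{rank}R\le N$.

**Lemma 2.** *For fixed $m$, we have $\operatorname{tr}T_m\to1$, $\operatorname{tr}T\to h(1)$, and $\|T_m\|_{\rm HS}^2+\|T_{\ge m}\|_{\rm HS}^2\lesssim d^{-m}$.*

*Proof.* The traces converge because $\|x\|^2/d\to1$ in probability and the diagonal values are bounded in $L^2$.

Conditioning on $x'$ and using (F1), all moments of $x^\top x'/\sqrt d$ are bounded. The same holds for $\sqrt d\,u^\top u'$ in case (9): it is comparable to $x^\top x'/\sqrt d$ when $x,x'\in\mathcal S$, and has absolute value at most $\sqrt d$ otherwise. This bounds $\|T_m\|_{\rm HS}$.

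For $|t|\le1$ we have $|\sum_{i\ge m}\alpha_it^i|\le h(1)|t|^m$, and the event $|u^\top u'|\le1$ is overwhelming. Off that event, bound the squared kernel of $T_{\ge m}$ by $k(x,x)k(x',x')$ and apply Cauchy–Schwarz. ∎

**The hypotheses of Theorem 2.** Take $\phi=(\sqrt{\alpha_m}\,a\,u^{\otimes m})_{m\ge0}$. For entire $h$, this map is Lipschitz in $u$ on $\mathcal S$, because $\sum_m\alpha_mm^22^m<\infty$. In case (9), $a$ and $u$ are Lipschitz functions of $x/\sqrt d$ on $\mathcal S$, and
$$\|\phi(x)/a-\phi(x')/a'\|_{\mathcal H}^2=2\big(h(1)-h(u^\top u')\big)\lesssim\|u-u'\|^{2\eta}.$$
So Assumption 2 holds.

Since $\gamma_L>0$, either $\lambda>0$ or $\alpha_m>0$ for some $m>L$. In the second case, apply (8) to the kernel of $\alpha_mT_m$. Thus (7) holds. By (10), $\kappa\asymp1/n$ and $v\asymp q$.

**Proof of (i).** Eckart–Young and Lemma 2 give
$$nq\le N_\iota+\kappa^{-2}\|T_{\ge\iota'}\|_{\rm HS}^2\lesssim d^\iota+n^2d^{-\iota'}.$$

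For the lower bound, take $m\in\{\iota,\iota'\}$. The eigenvalues of $T_m$ that exceed $1/(2N_m)$ have sum at least $1/2-o(1)$. By Cauchy–Schwarz and Lemma 2, there are $\gtrsim d^m$ of them. Since $T\succeq\alpha_mT_m$ and $N_m\lesssim d^m$,
$$nq\gtrsim d^m\min(1,n/d^m)^2.$$
Hence $v\asymp d^\iota/n+n/d^{\iota'}\ge1/n$, and Theorem 2 gives (i).

**The population spectrum.** Assume now the hypotheses of (ii). List the model eigenvalues as $\nu_1,\dots,\nu_{N_L}$, level by level and in decreasing order within each level. Level $m\ge1$ has $(1+o(1))d^m/m!$ entries, each of order $d^{-m}$. Their sum is $\alpha_m+o(1)$, and their sum of squares is
$$W_m=(1+o(1))\,\alpha_m^2\,m!\,\varsigma^{2m},\qquad\varsigma^2=\operatorname{tr}\Sigma^2/d^2\asymp1/d.$$
For large $d$ the list is decreasing, except that $\nu_1=0$ if $\alpha_0=0$. In that case sorting it changes it by $O(1/d)$ in $\ell^1$.

**Lemma 3.** *(a) $\sum_{j\le N_L}|\mu_j-\nu_j|\to0$ and $\lambda+\sum_{j>N_L}\mu_j\to\gamma_L$.*

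*(b) $\sum_{j>N_{m-1}}\mu_j^2\le(1+o(1))W_m$ for $1\le m\le L$.*

*Proof.* (a) On symmetric $m$-tensors, let $Q_m$ be the projection that sets to zero every entry with a repeated index. Put $\bar\phi_m=d^{-m/2}A^{\otimes m}Q_mz^{\otimes m}$. Only $O(d^{m-1})$ entries are removed, so
$$\mathbb E\|(x/\sqrt d)^{\otimes m}-\bar\phi_m\|^2=O(1/d).$$
In case (9), moreover, $\|au^{\otimes m}-(x/\sqrt d)^{\otimes m}\|=|a-a^m|\to0$ in $L^2$. Hence the second-moment operators of $(\sqrt{\alpha_m}\,au^{\otimes m})_{m\le L}$ and $(\sqrt{\alpha_m}\,\bar\phi_m)_{m\le L}$ differ by $o(1)$ in trace norm.

Multilinear monomials in $z$ are orthonormal. So the second operator is block diagonal, with blocks $\alpha_mm!\,d^{-m}A^{\otimes m}Q_m(A^\top)^{\otimes m}$. Since $I-Q_m$ has rank $O(d^{m-1})$, deleting $Q_m$ costs $O(1/d)$ in trace norm. The resulting blocks have exactly the model eigenvalues.

The $\ell^1$ distance between ordered spectra is at most the trace-norm distance (Lidskii–Mirsky). Thus the eigenvalues $\mu_j'$ of $T-T_{\ge L+1}$ satisfy $\sum_{j\le N_L}|\mu_j'-\nu_j|\to0$. Finally, $\mu_j\ge\mu_j'$, and Ky Fan's inequality gives
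$$\sum_{j\le N_L}(\mu_j-\mu_j')\le\sqrt{N_L}\,\|T_{\ge L+1}\|_{\rm HS}\to0.$$
This proves the first claim. The second follows from $\operatorname{tr}T\to h(1)$.

(b) Given $z'$, write $x^\top x'=\sum_jz_jw_j$ with $w=A^\top Az'$. The variable $\|w\|^2$ has mean $\operatorname{tr}\Sigma^2\asymp d$ and variance $O(d)$, and $\mathbb E\sum_jw_j^4=O(d)$. By Lyapunov's theorem, $\xi=u^\top u'/\varsigma$ converges in law to $N(0,1)$. Also $a,a'\to1$ in probability, and all moments of $\xi,a,a'$ are bounded.

Let $\mathrm{He}_m$ be the monic Hermite polynomial. Then $\sum_{i\le m}\alpha_it^i-\alpha_m\varsigma^m\mathrm{He}_m(t/\varsigma)$ has degree less than $m$. By Eckart–Young,
$$\Big(\sum_{j>N_{m-1}}\mu_j^2\Big)^{1/2}\le\alpha_m\varsigma^m\big(\mathbb E[aa'\mathrm{He}_m(\xi)]^2\big)^{1/2}+\|T_{\ge m+1}\|_{\rm HS}=(1+o(1))\,\alpha_m\varsigma^m\sqrt{m!}.\qquad∎$$

**Proof of (ii).** Equation (4) reads $s=\lambda+\sum_js\mu_j/(n\mu_j+s)$, and each summand is $1$-Lipschitz in $\mu_j$. Also $n\sum_{j>N_L}\mu_j^2\lesssim nd^{-L-1}\to0$. Lemma 3(a) therefore gives
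$$\frac{\gamma_L}s+\sum_j\frac{\nu_j}{n\nu_j+s}=1+o(1).$$
The left side equals $1$ at $s^\circ$, and all its terms are nonincreasing in $s$. Hence $\gamma_L|1/s-1/s^\circ|\to0$, so $s\sim s^\circ$. By passing to subsequences, we need only consider two cases.

*Case 1: $n\asymp d^\iota$ with $1\le\iota\le L$.* The summands of $q=\sum_jn\mu_j^2/(n\mu_j+s)^2$ are $(2/s)$-Lipschitz in $\mu_j$. So $q-q^\circ\to0$ by the same estimates. Both $q$ and $1-q$ are bounded below, whence $v\sim v^\circ$.

*Case 2: $d^\iota\ll n\ll d^{\iota+1}$ with $1\le\iota<L$.* The levels up to $\iota$ contribute $O(d^\iota/n)$ to $s^\circ$, and the higher levels have $n\nu_j\to0$. Hence $s^\circ\to\gamma_\iota$.

By Lemma 3(a), all but $o(d^\iota)$ of $\mu_1,\dots,\mu_{N_\iota}$ are $\gtrsim d^{-\iota}\gg\kappa$. The indices $j\le N_\iota$ thus contribute $(1+o(1))N_\iota$ to $nq$.

By Lemma 3(b), the remaining indices contribute at most $(1+o(1))W_{\iota+1}/\kappa^2$. For the reverse bound, sum only over level $\iota+1$, where $\nu_j\lesssim d^{-\iota-1}\ll\kappa$:
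$$\sum\frac{\mu_j^2}{(\mu_j+\kappa)^2}\ge\sum\frac{\min(\mu_j,\nu_j)^2}{(\nu_j+\kappa)^2}\ge\frac{1-o(1)}{\kappa^2}\Big(W_{\iota+1}-2\sum\nu_j|\mu_j-\nu_j|\Big)=(1-o(1))\frac{W_{\iota+1}}{\kappa^2}.$$
Therefore
$$v\sim q\sim\frac{d^\iota}{\iota!\,n}+\frac{nW_{\iota+1}}{\gamma_\iota^2}.\tag{11}$$
The same computation applies to the model list, so $v\sim v^\circ$.

In both cases $v\gg1/n$, and Theorem 2 gives the claim about $\mathcal V$.

**Proof of (iii).** In Case 2 we have $\varsigma^2=1/d$, so (11) is (3).

In Case 1 we may assume $\iota!\,n/d^\iota\to\psi\in(0,\infty)$. Every term of (2) with $m\ne\iota$ then tends to zero. Any limit point $s$ of $s^\circ$ satisfies $s=\gamma_\iota+\alpha_\iota s/(\alpha_\iota\psi+s)$. With $\zeta=\gamma_\iota/\alpha_\iota$, the number $w=\psi+s/\alpha_\iota$ is thus the larger root of
$$w^2-(1+\zeta+\psi)w+\psi=0.$$
Only level $\iota$ contributes to the limit of $q^\circ$, which is $\psi/w^2$. Hence $v^\circ\to\psi/(w^2-\psi)=\Psi(\psi,\zeta)$. ∎

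The proof of Theorem 4(i) below uses only $\kappa\asymp1/n$, so it also completes the proof of Corollary 1.

## 7 Proof of Theorem 4

Recall that $\kappa\asymp1/n$. By the spectral theorem,
$$\|\kappa(T+\kappa)^{-1}J\|\le\sqrt\kappa/2,\qquad\|\kappa(T+\kappa)^{-1}T\|\le\kappa.\tag{12}$$
This proves (i).

**Proof of (ii).** We have $f_*-g=JJ^*g/\kappa$, and $\|J^*g\|_{\mathcal H}\le\sqrt\kappa\|f_*\|/2$ by (12). So it suffices to show
$$\|\Pi_{>\iota}J\|^2=\|\Pi_{>\iota}T\Pi_{>\iota}\|\lesssim d^{-\iota-1}.$$
The operators $T_m$ with $m\le\iota$ contribute nothing, and $\|T_{\ge2\iota+2}\|\lesssim d^{-\iota-1}$ by Lemma 2. For each of the finitely many remaining $m$, we must bound $\|\Pi_{>\iota}F\|^2$, where $F(z)=d^{-m/2}\langle\Theta,(Az)^{\otimes m}\rangle$ and $\Theta$ is a symmetric tensor of unit norm.

Define the Appell polynomials of $z_j$ by $P_{j,0}=1$ and, for $b\ge1$, by $P_{j,b}'=P_{j,b-1}$ and $\mathbb EP_{j,b}(z_j)=0$. For a multi-index $\beta$ put $P_\beta=\prod_jP_{j,\beta_j}(z_j)$. Since $\mathbb E\,\partial^\beta P_{\beta'}=\mathbf 1\{\beta=\beta'\}$, we have
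$$F=\sum_\beta(\mathbb E\,\partial^\beta F)\,P_\beta.$$
The $P_\beta$ with $|\beta|\le m$ are bounded in $L^2$. Two of them are orthogonal unless their multi-indices have the same support, and each support carries boundedly many of them. Consequently
$$\|\Pi_{>\iota}F\|^2\lesssim\sum_{|\beta|>\iota}(\mathbb E\,\partial^\beta F)^2\le\sum_{l=\iota+1}^m\mathbb E\|\nabla^lF\|_{\rm F}^2\lesssim\sum_{l=\iota+1}^md^{-m}\,\mathbb E\|x\|^{2(m-l)}\lesssim d^{-\iota-1}.$$

**Proof of (iii).** Let $F=f_*-\Pi_{>\iota}f_*$. By (12), $\|g\|\le\|\Pi_{>\iota}f_*\|+\sqrt\kappa\,\|F\|_{\mathcal H}$. It therefore suffices to show $\|F\|_{\mathcal H}^2\lesssim d^\iota\|F\|^2$. We use the Gram–Schmidt argument of [13].

Expand $F=\sum_{|\beta|\le\iota}F_\beta\pi_\beta(z)$ in the product orthonormal polynomials of $z$. The assumption $\|A^{-1}\|\le C$ implies $p\lesssim d$. So a monomial $z^{\beta'}$ occurs in $O(d^{\iota-|\beta'|})$ of the $\pi_\beta$, only in those with $\beta\ge\beta'$, and with bounded coefficients. By Cauchy–Schwarz, its coefficient $c_{\beta'}$ in $F$ satisfies
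$$c_{\beta'}^2\lesssim d^{\iota-|\beta'|}\sum_{\beta\ge\beta'}F_\beta^2.$$
The homogeneous part of degree $m$ equals $\langle\Theta_m,(x/\sqrt d)^{\otimes m}\rangle$ for a tensor with $\|\Theta_m\|^2\lesssim d^m\sum_{|\beta'|=m}c_{\beta'}^2$. Each $\beta$ dominates at most $2^\iota$ indices $\beta'$. Hence
$$\|F\|_{\mathcal H}^2\le\sum_{m\le\iota}\|\Theta_m\|^2/\alpha_m\lesssim d^\iota\|F\|^2.\qquad∎$$

## 8 Discussion

For independent standardized coordinates, the Taylor coefficients of the kernel determine the whole variance curve. For well-conditioned linear images of such coordinates, the design enters only through the spectrum of $\Sigma$. The log-concave case shows that multiple descent does not require independence.

Several questions remain. We have not optimized the rate $d^{-\eta/50}$, and it is weaker than the rates known on the sphere [18]. Our applications require a growing effective dimension and a polynomial sample size. They therefore exclude the strongly anisotropic regime of [20], as well as the transition to inconsistency in fixed dimension. Proposition 1 also assumes that $v$ is bounded, which excludes the divergent last peak of an unregularized polynomial kernel.

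## A Proof of Main Proposition

### A.1 Preparation

Constants in this appendix depend only on $v_0$. We may assume that $\omega$ is below any given such constant, since otherwise the claim is empty. Then $n$ is large and $\varepsilon$ is small.

It suffices to treat $\lambda>0$. Raising $\lambda$ raises $\kappa$, so it preserves both $(\mathrm C_\varepsilon)$ and $v\le v_0$. Every quantity in (6) is continuous as $\lambda\downarrow0$, because $k(\boldsymbol X,x)$ lies in the range of $K$. Fatou's lemma then gives the case $\lambda=0$.

Replacing $\phi$ by $\phi/\sqrt s$ and $\lambda$ by $\lambda/s$ changes nothing in (6). So we assume $s=1$ and $\kappa=1/n$.

We run one argument twice, with labels in a Euclidean space $E$. Operators act coordinatewise on $E$-valued functions.

- *Bias run:* $E=\mathbb R$, $f=f_*$, $y_t=f_*(x_t)$, and $\chi=0$.
- *Variance run:* $E=\mathbb R^n$, $f=0$ (so $g=0$), $y_t$ is the $t$-th basis vector, and $\chi=1$.

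### A.2 The Interpolation

For $0\le t\le n$ and $\theta\in\mathcal H\otimes E$, let
$$\mathcal L_t(\theta)=\|\theta\|_{\mathcal H}^2+\frac1\lambda\sum_{i\le t}|y_i-J\theta(x_i)|^2+(n-t)\|f-J\theta\|^2,$$
$$P_t=\Big(I+\frac1\lambda\sum_{i\le t}\phi(x_i)\otimes\phi(x_i)+(n-t)\Gamma\Big)^{-1}.$$
For $t\ge1$, define $\mathcal L_t'$ and $P_t'$ by the same formulas with the term $i=t$ omitted. Let $\theta_t$ and $\theta_t'$ be the minimizers, and put
$$r_t=f-J\theta_t,\quad r_t'=f-J\theta_t',\quad G_t=JP_tJ^*,\quad D_t=JP_t'J^*.$$
The primed objects and $D_t$ depend only on $x_1,\dots,x_{t-1}$. Write $\mathbb E_{t-1}$ for expectation given these points. We have $r_0=g$, and $\|r_n\|^2$ equals $\mathcal B$ in the bias run and $\mathcal V$ in the variance run.

Since $P_{t-1}^{-1}=(P_t')^{-1}+\Gamma$, we have $P_t'-P_{t-1}=P_{t-1}\Gamma P_t'$ and $\theta_t'=\theta_{t-1}-P_t'J^*r_{t-1}$. Hence
$$G_{t-1}=D_t(I+D_t)^{-1},\qquad r_{t-1}=(I+D_t)^{-1}r_t'.\tag{A.1}$$
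Define
$$c_t=JP_t'\phi(x_t),\qquad S_t=\lambda+\langle\phi(x_t),P_t'\phi(x_t)\rangle,\qquad e_t=y_t-J\theta_t'(x_t).$$
The Sherman–Morrison formula gives
$$G_t=D_t-\frac{c_t\otimes c_t}{S_t},\qquad r_t=r_t'-\frac{c_t\otimes e_t}{S_t},\qquad\min\mathcal L_t=\min\mathcal L_t'+\frac{|e_t|^2}{S_t}.\tag{A.2}$$
Directly from the definitions and $P_t'\preceq I$,
$$\langle c_t,u\rangle=(D_tu)(x_t),\quad\mathbb E_{t-1}\,c_t\otimes c_t=D_t^2,\quad\mathbb E_{t-1}S_t=\lambda+\operatorname{tr}D_t,\quad\|JP_t'\|^2\le\|D_t\|.$$
In the variance run, $y_t$ is orthogonal to all values of $r_t'$. So in both runs $|e_t|^2=|r_t'(x_t)|^2+\chi$.

We track
$$a_t=\lambda+\operatorname{tr}G_t-1,\qquad m_t=\operatorname{tr}G_t^2,\qquad b_t=\|r_t\|^2.$$
We also write $m_t'=\operatorname{tr}D_t^2$, $b_t'=\|r_t'\|^2$ and $H_t=\|\theta_0-\theta_t'\|_{\mathcal H}^2$. By (4) and (5), $a_0=0$ and $m_0=q/n$.

Put $\bar m_t=q/(n-qt)$ and $m=\bar m_n=v/n$. Then
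$$\bar m_0=m_0,\qquad\bar m_t/\bar m_{t-1}=1+\bar m_t,\qquad\bar m_t\asymp m\lesssim1/n.$$

### A.3 Stopping

Consider the four nonnegative quadratic forms in $\phi(x_t)$
$$S_t-\lambda,\qquad\|c_t\|^2,\qquad|(D_tr_t')(x_t)|^2,\qquad|r_t'(x_t)-g(x_t)|^2.$$
Their operators are determined by the past, and have norms at most $1$, $\|D_t\|$, $\|D_t\|b_t'$ and $H_t$ respectively. Call $x_t$ *good* if each form is within $\varepsilon$ times this norm bound of its conditional mean, and *bad* otherwise. By $(\mathrm C_\varepsilon)$,
$$\mathbb E_{t-1}\big[(1+k(x_t,x_t))\mathbf 1_{\rm bad}\big]\le4\varepsilon/n.\tag{A.3}$$
At a bad point, we bound each form by its norm bound times $k(x_t,x_t)$.

Call time $t$ *regular* if $|a_t|\le\sqrt\varepsilon$ and $|m_t-\bar m_t|\le\omega m$. Let $\tau$ be the largest $t\le n$ such that the times $0,\dots,t-1$ are regular and $x_1,\dots,x_t$ are good. Let $\mathcal A_t$ be the event that $t-1\le\tau$ and time $t-1$ is regular. This event is determined by the past, and $\{t\le\tau\}=\mathcal A_t\cap\{x_t\text{ good}\}$.

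Put $\rho_t=\min\{1/(n-t+1),\sqrt m\}$. Then $m\lesssim\rho_t\lesssim\varepsilon$, and
$$\sum_t\sqrt{\rho_t}\lesssim\sqrt n,\qquad\sum_t\rho_t\lesssim\log n,\qquad\sum_t\rho_t^2\lesssim\varepsilon,\qquad\sum_t\rho_t^3\lesssim m.\tag{A.4}$$

We always have $\|G_{t-1}\|\le1/(n-t+1)$, because $P_{t-1}\preceq(I+(n-t+1)\Gamma)^{-1}$. On $\mathcal A_t$ we also have $\|G_{t-1}\|^2\le m_{t-1}\le2m$. By (A.1), on $\mathcal A_t$,
$$\|D_t\|\lesssim\rho_t,\qquad m_t'=(1+O(\rho_t))\,m_{t-1},\qquad b_t'=(1+O(\rho_t))\,b_{t-1},$$
and $\operatorname{tr}D_t-\operatorname{tr}G_{t-1}=m_t'+O(\rho_tm)$. Therefore, for $t\le\tau$,
$$\begin{gathered}S_t=1+a_{t-1}+O(\varepsilon)=1+O(\sqrt\varepsilon),\qquad\|c_t\|^2=m_t'+O(\varepsilon\rho_t),\\|(D_tr_t')(x_t)|^2\lesssim\varepsilon\rho_tb_t',\qquad|r_t'(x_t)-g(x_t)|^2\le\|r_t'-g\|^2+\varepsilon H_t.\end{gathered}\tag{A.5}$$

For an adapted sequence $Z$, define
$$[Z]=\mathbb E\max_{t\le\tau}\Big|\sum_{i\le t}Z_i\Big|.$$
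We use two bounds on this quantity. First, if $Y_t\ge0$ and $|Z_t|\le Y_t$ for $t\le\tau$, then $[Z]\le\mathbb E\sum_t\mathbf 1_{\mathcal A_t}\mathbb E_{t-1}Y_t$. Second, if $\mathbb E_{t-1}Z_t=0$, then
$$[Z]\lesssim\mathbb E\sum_t\mathbf 1_{\mathcal A_t}U_t+\mathbb E\Big(\sum_t\mathbf 1_{\mathcal A_t}V_t\Big)^{1/2},\tag{A.6}$$
where $U_t=\mathbb E_{t-1}[|Z_t|\mathbf 1_{\rm bad}]$ and $V_t=\mathbb E_{t-1}[Z_t^2\mathbf 1_{\rm good}]$.

To see (A.6), note that $Z_t\mathbf 1\{t\le\tau\}$ has conditional mean at most $\mathbf 1_{\mathcal A_t}U_t$ in absolute value, and conditional variance at most $\mathbf 1_{\mathcal A_t}V_t$. Then apply the martingale inequality $\mathbb E\max_t|M_t|\le C\,\mathbb E\big(\sum_t\mathbb E_{t-1}(\Delta M_t)^2\big)^{1/2}$ of [2].

### A.4 The Resolvent

**Step 1. The trace.** Let $Z_t^{(1)}=\|c_t\|^2-m_t'$. On $\mathcal A_t$, (A.3) gives $U_t\lesssim\rho_t\varepsilon/n$. At a good point $|Z_t^{(1)}|\lesssim\varepsilon\rho_t$, while $\mathbb E_{t-1}|Z_t^{(1)}|\lesssim m$. So $V_t\lesssim\varepsilon\rho_tm$. By (A.6) and $m=v/n$,
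$$[Z^{(1)}]\lesssim\frac{\varepsilon\log n}n+\sqrt{\varepsilon m\log n}\lesssim\min\Big\{\varepsilon,\ \omega\Big(v+\frac1n\Big)\Big\}.\tag{A.7}$$
The same computation gives $[m'Z^{(1)}]\lesssim\varepsilon m$.

For $t\le\tau$, (A.2) and (A.5) give
$$a_t-a_{t-1}=m_t'-\frac{\|c_t\|^2}{S_t}+O(\rho_tm)=-Z_t^{(1)}+O\big(m|a_{t-1}|+\varepsilon m+\varepsilon^{3/2}\rho_t\big).$$
The last two error terms sum to $O(\varepsilon)$, and $nm\lesssim1$. By the discrete Gronwall inequality,
$$\mathbb E\max_{t\le\tau}|a_t|\lesssim\varepsilon.\tag{A.8}$$

**Step 2. The Hilbert–Schmidt norm.** For $t\le\tau$, (A.1) and (A.2) give
$$m_{t-1}=m_t'-2\operatorname{tr}D_t^3+O(\rho_t^2m),\qquad m_t=m_t'-\frac{2\langle c_t,D_tc_t\rangle}{S_t}+\frac{\|c_t\|^4}{S_t^2}.$$
Put $Z_t^{(2)}=\langle c_t,D_tc_t\rangle-\operatorname{tr}D_t^3$. Using (A.5),
$$m_t-m_{t-1}=m_{t-1}^2-2Z_t^{(2)}+m_t'Z_t^{(1)}+O\big(\sqrt\varepsilon\,\rho_t\|c_t\|^2+\rho_t^2m\big).$$
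The $O(\cdot)$ term has $[\,\cdot\,]\lesssim m\sqrt\varepsilon\log n=\omega^2m$.

For $Z^{(2)}$ we have $U_t\lesssim m\varepsilon/n$. At a good point $|Z_t^{(2)}|\lesssim\rho_t(m+\varepsilon\rho_t)$, while $\mathbb E_{t-1}|Z_t^{(2)}|\lesssim\rho_tm$. So $V_t\lesssim\rho_t^2m(m+\varepsilon\rho_t)$. By (A.4) and (A.6), $[Z^{(2)}]\lesssim\sqrt\varepsilon\,m$.

The comparison sequence satisfies $\bar m_t-\bar m_{t-1}=\bar m_{t-1}^2+O(m^3)$. Also $|m_{t-1}^2-\bar m_{t-1}^2|\le3m|m_{t-1}-\bar m_{t-1}|$ for $t\le\tau$. Gronwall's inequality now yields
$$\mathbb E\max_{t\le\tau}|m_t-\bar m_t|\lesssim\omega^2m.\tag{A.9}$$

If $\tau<n$, then time $\tau$ is not regular or $x_{\tau+1}$ is bad. By (A.3), (A.8), (A.9) and Markov's inequality,
$$\mathbb P(\tau<n)\lesssim\omega.\tag{A.10}$$

### A.5 The Residual

Put
$$R=b_0+\chi\Big(v+\frac1n\Big),\qquad b^*=R+\max_{t\le\tau}b_t,\qquad H^*=\max_t\mathbf 1_{\mathcal A_t}H_t.$$
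For $t\le\tau$ we have $b_t\lesssim b_{t-1}+|e_t|^2$, so $\mathbb Eb^*<\infty$ by induction. On $\mathcal A_t$ we have $b_t'\lesssim b^*$.

**Step 3. Displacement in $\mathcal H$.** We have $\min\mathcal L_t'\le\min\mathcal L_{t-1}$ and $\min\mathcal L_0=\|\theta_0\|_{\mathcal H}^2+nb_0$. With (A.2), this gives on $\mathcal A_t$
$$\|\theta_t'\|_{\mathcal H}^2\le\min\mathcal L_t'\le\|\theta_0\|_{\mathcal H}^2+nb_0+2\sum_{i\le\tau}|e_i|^2.$$
The first-order condition for $\mathcal L_0$ reads $\theta_0=nJ^*g$. Hence
$$H_t=\|\theta_t'\|_{\mathcal H}^2-\|\theta_0\|_{\mathcal H}^2+2n\langle g,r_t'-g\rangle\lesssim nb^*+\sum_{i\le\tau}|e_i|^2.$$
Since $\mathbb E_{i-1}|e_i|^2=b_i'+\chi$, we get $\mathbb EH^*\lesssim n(\mathbb Eb^*+\chi)$. As $v^2\chi\lesssim R$,
$$v^2\,\mathbb EH^*/n\lesssim\mathbb Eb^*.\tag{A.11}$$

**Step 4. The recursion.** Let $F_t=\langle r_t'(x_t),(D_tr_t')(x_t)\rangle_E$. For $t\le\tau$, (A.1) and (A.2) give
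$$b_{t-1}=b_t'-2\langle r_t',D_tr_t'\rangle+O(\rho_t^2b_t'),\qquad b_t=b_t'-\frac{2F_t}{S_t}+\big(|r_t'(x_t)|^2+\chi\big)\frac{\|c_t\|^2}{S_t^2}.$$
Introduce the conditionally centered variables
$$Z_t^{(3)}=F_t-\langle r_t',D_tr_t'\rangle,\qquad Z_t^{(4)}=|r_t'(x_t)|^2-|g(x_t)|^2-(b_t'-b_0).$$
By regularity and (A.5), $m_t'=\bar m_t+O(\omega m)$ and $\|c_t\|^2/S_t^2=\bar m_t+O(\omega m+\varepsilon\rho_t)$. Therefore
$$b_t-b_0=(1+\bar m_t)(b_{t-1}-b_0)+\bar m_t\big(|g(x_t)|^2+\chi\big)+Z_t,\tag{A.12}$$
where $Z_t=\chi Z_t^{(1)}-2Z_t^{(3)}+\bar m_tZ_t^{(4)}+O(Y_t)$ and
$$Y_t=\sqrt\varepsilon\,|F_t|+(\omega m+\varepsilon\rho_t)|r_t'(x_t)|^2+\rho_t^2b_t'+\chi\big(\omega m+\sqrt\varepsilon\,\|c_t\|^2\big).$$

We claim that $[Z]\lesssim\omega\,\mathbb Eb^*$, and check the four parts in turn.

- By (A.7), $[\chi Z^{(1)}]\lesssim\omega R$.
- On $\mathcal A_t$ we have $\mathbb E_{t-1}Y_t\lesssim(\sqrt\varepsilon\rho_t+\omega m)b_t'+\chi\omega m$. These bounds sum to $O(\omega b^*)$.
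- For $Z^{(3)}$, Cauchy–Schwarz and (A.3) give $U_t\lesssim b_t'\sqrt{\rho_t\varepsilon/n}$. By (A.5), $V_t\lesssim\varepsilon\rho_t(b_t')^2$. Thus $[Z^{(3)}]\lesssim\sqrt{\varepsilon\log n}\;\mathbb Eb^*$.
- For $Z^{(4)}$, write $|r_t'|^2-|g|^2=\langle r_t'-g,r_t'+g\rangle_E$. The same two estimates give
$$U_t\lesssim\sqrt{H_tb^*\varepsilon/n}+b^*\varepsilon/n,\qquad V_t\lesssim(b^*+\varepsilon H_t)\,b^*.$$
Since $\bar m_t\le v/n$, (A.6) and (A.11) yield
$$[\bar mZ^{(4)}]\lesssim\varepsilon\,\mathbb Eb^*+\sqrt\varepsilon\,\big(v^2\,\mathbb EH^*/n\big)^{1/2}(\mathbb Eb^*)^{1/2}\lesssim\sqrt\varepsilon\,\mathbb Eb^*.$$

This proves the claim.

**Step 5. Conclusion.** Divide (A.12) by $\bar m_t$ and use $(1+\bar m_t)/\bar m_t=1/\bar m_{t-1}$. The recursion telescopes, and for $t\le\tau$,
$$b_t=b_0+\bar m_t\sum_{i\le t}\big(|g(x_i)|^2+\chi\big)+\Delta_t,\qquad\Delta_t=\bar m_t\sum_{i\le t}\frac{Z_i}{\bar m_i}.$$
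The weights $\bar m_t/\bar m_i$ are bounded and monotone in $i$. Summation by parts therefore gives
$$\mathbb E\max_{t\le\tau}|\Delta_t|\lesssim[Z]\lesssim\omega\,\mathbb Eb^*.$$
It follows that $\mathbb Eb^*\le CR+C\omega\,\mathbb Eb^*$. Since $\omega$ is small and $\mathbb Eb^*$ is finite, $\mathbb Eb^*\lesssim R$.

On $\{\tau=n\}$ we have thus shown
$$b_n=\|g\|^2+v\big(\|g\|_n^2+\chi\big)+\Delta_n,\qquad\mathbb E\big[|\Delta_n|\mathbf 1\{\tau=n\}\big]\lesssim\omega R.$$
In the bias run $R=\|g\|^2$. In the variance run $g=0$ and $R=v+1/n$. Markov's inequality and (A.10) give (6). ∎
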